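\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Exact Phase Diagram and Period of Stepped Leaders in an Electric-Circuit Model for Creeping Discharge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Stepped leaders were found numerically in the electric-circuit model of Sakaguchi and Kourkouss. We prove that they occur along a line of this circuit when the corona threshold is sufficiently low and the leader conductance is sufficiently high. The remaining parameters are held fixed, with the leader threshold above the applied voltage. There are three phases: no leader, a stepped leader, and a leader without pauses. Both phase boundaries are obtained explicitly in this limit. The period of the steps is the first positive root of an equation involving two Bessel functions, and it decreases with the capacitance. The step length is also evaluated. No parameter is fitted, and the errors do not accumulate from step to step.
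\end{abstract}
\maketitle

\section{Introduction}
Many discharges advance intermittently under a steady driving voltage. The stepped leader of lightning is the best known example,\cite{rf:1} and leaders on dielectric surfaces can behave similarly.\cite{rf:2} Bruce related the steps to a glow-to-arc transition.\cite{rf:3} Iudin et al. simulated them with a probabilistic model including space leaders.\cite{rf:4} Malag\'on-Romero and Luque traced the space stems that precede a step to an attachment instability.\cite{rf:5}

Sakaguchi and Kourkouss found that a deterministic network of capacitors and two-threshold resistors is enough to produce steps.\cite{rf:6} With the discharge confined to straight lines, their simulations showed almost steady growth, stepped growth, and no growth as the second threshold was raised. They left the theoretical analysis open. In a second paper, they studied a one-dimensional chain and proposed a mechanism.\cite{rf:7} The leader stops when it catches up with young, poorly conducting corona, and it restarts when the conductance at its tip has grown. Their reduced equations use assumed potential profiles, together with front velocities and effective conductances taken from the simulation. They give a period of the right order, but do not determine the range of parameters in which steps occur. To our knowledge, stepping has not been proved in this model for any parameters.

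Rigorous results exist for other lattices with hysteresis. Gurevich and Tikhomirov used the discrete heat kernel to obtain switching times when the hysteresis is in a source term.\cite{rf:8} Helmers and Herrmann analyzed interfaces in a forward-backward diffusion lattice.\cite{rf:9} These equations have no conductance that grows with age.

In this paper, we analyze the full equations of the chain for a low corona threshold and a high leader conductance. We prove that the leader steps, and we derive the phase boundaries, the period, and the step length. The qualitative picture is that of ref.~\onlinecite{rf:7}. What makes it solvable is that every step erases the memory of the preceding ones, so that all pauses between steps are governed by the same linear problem.

\section{Electric Circuit Model}
We consider sites $i=0,1,2,\dots$, where edge $i$ joins sites $i-1$ and $i$. Site $0$ is an electrode at the voltage $V_0$, and every other site has a capacitance $C$ to the ground. The conductance $\sigma$ of an edge relaxes with a time constant $\tau$ toward $\sigma_1$, $\sigma_2$, or $\sigma_3$. The target changes when $|\Delta V|+\alpha\sigma$ passes the thresholds $V_{c10}$ and $V_{c20}$. We set $\sigma_1=0$ and start from zero potentials and conductances, as in ref.~\onlinecite{rf:7}.

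For $\sigma_1=0$, each of the six discharge lines in Fig.~5 of ref.~\onlinecite{rf:6} is exactly this chain until the corona reaches the outer electrode. The chain also describes a flat front leaving a straight electrode along a row of the triangular lattice, with $C$ replaced by $C/2$.

We measure time, potential, and conductance in units of $\tau$, $V_0$, and $C/\tau$, and put
\[
g=\frac{\sigma_2\tau}{C},\quad G=\frac{\sigma_3\tau}{C},\quad
\epsilon=\frac{V_{c10}}{V_0},\quad v=\frac{V_{c20}}{V_0},\quad
b=\frac{\alpha\sigma_2}{V_0},\quad \beta=\frac bg .
\]
The potentials $u_i$, the drops $E_i=u_{i-1}-u_i$, and the conductances $s_i$ obey
\begin{equation}
\dot u_i=s_iE_i-s_{i+1}E_{i+1},\qquad
\dot s_i=F(h_i)-s_i,\qquad h_i=|E_i|+\beta s_i,
\label{model}
\end{equation}
with $u_0=1$. Here $F(h)=0$ for $h<\epsilon$, $F(h)=g$ for $\epsilon\le h<v$, and $F(h)=G$ for $h\ge v$. A solution is absolutely continuous, satisfies eq.~(\ref{model}) almost everywhere, and has finitely many nonzero $s_i$ on each bounded time interval.

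We fix $g>0$, $b>0$, and $v>1$. The last condition means that the applied voltage cannot create a leader without a corona. We always take $\epsilon$ small and $G$ large, with no relation between them.

We say that edge $i$ is \emph{ignited} at $t_i=\inf\{t:h_i>\epsilon\}$ and \emph{converted} into a leader at $r_i=\inf\{t:h_i>v\}$. Its \emph{age} is $a_i(t)=\max(t-t_i,0)$. We define
\begin{equation}
S(a)=g(1-e^{-a}),\qquad Z(a)=\int_0^aS=g(a-1+e^{-a}),\qquad
\theta(a)=v-b(1-e^{-a}).
\end{equation}

\begin{lemma}\label{basic}
All $E_i$ are nonnegative and their sum is $1$. Ignition and conversion are irreversible. For $t\le r_i$,
\begin{equation}
s_i=S(a_i),\qquad E_i\le\theta(a_i),\qquad\text{with } E_i=\theta(a_i)\text{ at }t=r_i .
\label{rule}
\end{equation}
The edges are ignited in order, with $t_1=0$. For $i\ge1$, we have $u_i=0$ up to time $t_i$, and $u_i\le\epsilon$ up to time $t_{i+1}$, with $u_i(t_{i+1})=\epsilon$.
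\end{lemma}
\begin{proof}
The drops start from $E_i=\delta_{i1}$ and satisfy
\begin{equation}
\dot E_1=-s_1E_1+s_2E_2,\qquad
\dot E_i=s_{i-1}E_{i-1}-2s_iE_i+s_{i+1}E_{i+1}\quad(i\ge2).
\label{drops}
\end{equation}
This system preserves nonnegativity and the sum. Since $s_iE_i\le h_i^2/(4\beta)$,
\[
\dot h_i\ge\beta F(h_i)-h_i-h_i^2/(2\beta).
\]
The right-hand side is positive for $\epsilon\le h_i\le2\epsilon$ and for $v\le h_i\le v+1$. Hence $h_i$ never returns to a threshold that it has exceeded. It also spends zero time at a threshold, because $\dot h_i=0$ almost everywhere on a level set. This gives eq.~(\ref{rule}). No charge passes edge $i$ before $t_i$, and $h_{i+1}=u_i$ up to $t_{i+1}$. The remaining statements follow.
\end{proof}

A solution can be constructed by switching each edge when it first reaches a threshold. The bound $u_n\le(Gt)^n/n!$ leaves only finitely many switches in a finite time. Our results hold for every solution, so uniqueness is not needed.

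\section{Phase Diagram}
Suppose that all edges have a common conductance $s(t)$, and put $z=\int s\,dt$. By reflection of the lattice heat kernel $e^{-2z}I_n(2z)$, the solution of eq.~(\ref{drops}) is
\begin{equation}
E_j=P_j(z)=e^{-2z}\{I_{j-1}(2z)+I_j(2z)\},
\end{equation}
where $I_n$ is the modified Bessel function. We write $P=P_1$. For $x>0$, $I_n(x)$ is positive and strictly decreasing in $n\ge0$, and $I_n(x)\sim e^x/\sqrt{2\pi x}$ as $x\to\infty$.\cite{rf:10} Thus $P_1>P_2>\cdots>0$ for $z>0$, $P'=P_2-P_1<0$, $P'(0)=-1$, and $P(z)\sim(\pi z)^{-1/2}$.

If the edges have age $a$ at the start, the drop on the first edge minus its threshold is
\begin{equation}
f(t;a)=P\bigl(Z(a+t)-Z(a)\bigr)-\theta(a+t).
\label{f}
\end{equation}
The two phase boundaries will be
\begin{equation}
v_1=1+\frac{b^2}{g+b},\qquad
v_2=\sup_{t\ge0}\bigl\{P(Z(t))+b(1-e^{-t})\bigr\}.
\label{bounds}
\end{equation}
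Since $P$ decays algebraically, $v_2>b$. In particular, $v_1<v_2$ whenever $g(b-1)\ge b$.

Let $v<v_2$. Then $f(t;0)$ starts at $1-v<0$ and has a first zero $T_0$. Since $\theta(T_0)=P(Z(T_0))<1$, there is an age $a_*\in(0,T_0)$ with $\theta(a_*)=1$, namely
\[
a_*=\ln\frac{b}{b+1-v}.
\]
By eq.~(\ref{rule}), no edge is converted at an age below $a_*$. We have $f(0;a_*)=0$, $f(T_0-a_*;a_*)>0$, and
\begin{equation}
\partial_tf(0;a_*)=-S(a_*)+\beta\{g-S(a_*)\}=(1+g/b)(v_1-v).
\label{slope}
\end{equation}
For $v>v_1$, therefore, $f(t;a_*)$ is initially negative and has a first positive zero $T<T_0-a_*$. Explicitly, $T$ is the first positive root of
\begin{equation}
e^{-2z}\{I_0(2z)+I_1(2z)\}=v-b+(b+1-v)e^{-T},\qquad
z=g\{T-e^{-a_*}(1-e^{-T})\}.
\label{period}
\end{equation}

We call the parameters \emph{generic} if $f(\cdot\,;0)$ changes sign at $T_0$ and, when $v>v_1$, $f(\cdot\,;a_*)$ changes sign at $T$. This excludes only a set of measure zero. Indeed, the first condition can fail only if $v$ is a critical value of the analytic function in eq.~(\ref{bounds}). For the second, we write $f(t;a_*)=(1-e^{-t})\{be^{-a_*}-\psi(t)\}$, where the analytic function $\psi$ depends only on $g$ and $a_*$. Failure requires $be^{-a_*}$ to be a critical value of $\psi$.

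Finally, we put
\[
L=\lfloor G^{1/9}\rfloor,\qquad \ell=\frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)} .
\]
The resistance of the leader will be negligible up to the length $L$. The exponent $1/9$ is not optimized.

\begin{theorem}
Fix $g,b>0$ and $v>1$, and assume that the parameters are generic if $v<v_2$. For every $\eta>0$ there are $\epsilon_0>0$ and $G_0$ such that every solution with $\epsilon<\epsilon_0$ and $G>G_0$ has the following properties.

\emph{(a) No leader.} If $v>v_2$, no edge is ever converted.

\emph{(b) Inception.} If $v<v_2$, the first $L$ conversions are those of edges $1,\dots,L$, in this order, and $|r_1-T_0|<\eta$.

\emph{(c) Stepped leader.} If $v_1<v<v_2$, edges $1,\dots,L$ are divided into consecutive blocks, called steps. Each step is converted within a time $\eta$. Successive steps are separated by a pause without any conversion, whose duration differs from $T$ by less than $\eta$. The number $N$ of edges in any step satisfies $N<(1+\eta)\ell$. A step that is not cut off at edge $L$ has $N>1/\eta$. It also has $N>(1-\eta)\ell$ if it is the first step or if $T>a_*$.

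\emph{(d) Leader without pauses.} If $v<\min(v_1,v_2)$, then $r_{i+1}-r_i<\eta$ for all $i<L$.
\end{theorem}

Case (c) contains at least $L/\{(1+\eta)\ell\}$ steps. This number tends to infinity with $G$ at fixed $\epsilon$, and the same $\eta$ applies to all of the steps. In the proofs, $o(1)$ refers to $\epsilon\to0$ and $G\to\infty$, and is uniform over the solutions, edges, and times considered.

\section{Corona and Leader Channel}
We first bound the spreading of the potential through the corona.

\begin{lemma}\label{spread}
Suppose that no edge $k>j$ is converted before time $t+x$. Then, for $m\ge1$,
\begin{equation}
u_{j+m}(t+x)\le u_{j+1}(t)+(gx)^m/m! .
\label{upper}
\end{equation}
If edges $j+1,\dots,j+m$ are already ignited at time $t$, where $m\ge0$, then
\begin{equation}
u_{j+m}(t+x)\ge e^{-2gx}\,\frac{Z(x)^m}{m!}\,u_j(t).
\label{lower}
\end{equation}
\end{lemma}
\begin{proof}
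For $k>j$ we have $\dot u_k\le g(u_{k-1}-u_k)$. The positive parts $y_k=(u_k-u_{j+1}(t))_+$ vanish at time $t$ and satisfy $\dot y_k\le gy_{k-1}$, with $y_j\le1$. Integration gives eq.~(\ref{upper}). The functions $w_k(x)=e^{2gx}u_{j+k}(t+x)$ satisfy $w_0'\ge0$ and $w_k'\ge S(x)w_{k-1}$ for $1\le k\le m$, which gives eq.~(\ref{lower}).
\end{proof}

Put $\gamma(x)=e^{-2gx}Z(x)<1$. An edge is already ignited if the site behind it has a potential above $\epsilon$. Repeated use of eq.~(\ref{lower}) on single edges therefore gives
\begin{equation}
u_j(t)\,\gamma(x)^m>\epsilon\quad\Longrightarrow\quad t_{j+m+1}\le t+mx,
\label{ignite}
\end{equation}
provided that no edge beyond $j$ is converted before $t+mx$.

In the rest of this section and in the next, we assume $v<v_2$ and put $A=T_0+1$. While the edges are converted one at a time in the order $1,2,\dots$, we denote the number of converted edges by $Y(t)$ and call edge $Y+1$ the \emph{tip}. A solution is \emph{regular} as long as this order is kept, $Y<L$, and the age of the tip is at most $A$. The proof of the theorem will show that regularity lasts until $r_L$. For a regular solution, eq.~(\ref{upper}) started at $t_{Y+1}$ gives
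\begin{equation}
u_{Y(t)+m}(t)\le(gA)^m/m! .
\label{tail}
\end{equation}

\begin{lemma}\label{channel}
If the solution is regular up to time $t$ and no conversion occurs in $(t-L^{-2},t]$, then $1-u_Y(t)\le L^{-2}$.
\end{lemma}
\begin{proof}
Let $H=\sum_{i=1}^Y(1-u_i)^2$. The Cauchy--Schwarz inequality gives $H\le L^2\sum_{i=1}^YE_i^2$. Summation by parts gives
\[
\tfrac12\dot H=-\sum_{i=1}^Ys_iE_i^2+(1-u_Y)s_{Y+1}E_{Y+1}.
\]
In the second half of the interval, $s_i\ge G/(4L^2)\ge L^7/4$ for $i\le Y$, so that $\dot H\le-L^5H/2+2g$. Hence $H(t)\le Le^{-L^3/4}+4gL^{-5}\le L^{-4}$ for large $L$.
\end{proof}

The next lemma says that the corona front is always fast. This does not follow from eq.~(\ref{ignite}), because the potential at the front is itself only $\epsilon$. We compare the solution with a time-dilated copy of itself, a device familiar from homogeneous evolution equations.\cite{rf:11} Here the dilation gains a constant factor at each edge.

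\begin{lemma}\label{fast}
Fix $d>0$. For small $\epsilon$ and large $G$, if the solution is regular before $t_i+d$, then $t_{i+1}\le t_i+d$.
\end{lemma}
\begin{proof}
Suppose otherwise. Then $s_{i+1}=0$ and $u_i\le\epsilon$ up to time $t_i+d$. Choose $n$, depending only on $g$, $A$, and $d$, such that
\begin{equation}
\Bigl(1+\frac{d}{4(A+d)}\Bigr)^ne^{-4g(A+d)}\gamma(d/4)>1,
\label{choice}
\end{equation}
and put $m=i-n$.

First let $Y(t_i+d/2)\ge m$. Since $Y\le i$, at most $n$ conversions occur in $(t_i+d/2,t_i+d)$. Some open subinterval of length $d/(2n+2)$ contains none. At its midpoint, $u_Y\ge1/2$ by Lemma~\ref{channel}. Since $i-Y\le n$, eq.~(\ref{lower}) bounds $u_i$ at its end from below by a positive constant independent of $\epsilon$. This contradicts $u_i\le\epsilon$.

Now let $Y(t_i+d/2)<m$. Put $t_0=t_{m+1}$, so that $t_i-A\le t_0\le t_i$. Set
\[
x_1=t_i+d/4-t_0\in[d/4,A+d],\qquad \lambda=1+d/(4x_1)\le2 .
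\]
For $0\le x\le x_1$, define
\[
U_j(x)=u_j(t_0+\lambda x),\qquad W_j(x)=\lambda^{j-m}e^{-4gx}u_j(t_0+x),\qquad c_j(x)=s_j(t_0+x).
\]
Corona conductances increase with time and are at most $g$. Hence, for $m<j\le i$,
\begin{align*}
U_j'&\ge\lambda(c_jU_{j-1}+c_{j+1}U_{j+1})-4gU_j,\\
W_j'&\le\lambda(c_jW_{j-1}+c_{j+1}W_{j+1})-4gW_j,
\end{align*}
with $c_{i+1}=0$ and $U_j(0)=W_j(0)=0$. Also $U_m\ge W_m$, because $\dot u_m\ge-gu_m$. The off-diagonal coefficients are nonnegative, so $U_j\ge W_j$ for $m\le j\le i$. At $j=i$ and $x=x_1$, this reads
\[
u_i(t_i+d/2)\ge\lambda^ne^{-4gx_1}u_i(t_i+d/4).
\]
Since $u_{i-1}(t_i)=\epsilon$, eq.~(\ref{lower}) gives $u_i(t_i+d/4)\ge\gamma(d/4)\epsilon$. By eq.~(\ref{choice}), $u_i(t_i+d/2)>\epsilon$, which is again a contradiction.
\end{proof}

We use this lemma in the following form. If the solution is regular before $t$ and $a_i(t)\ge a_*/2$, then
\begin{equation}
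t_{i+j}-t_i=o(1)\qquad\text{for each fixed integer }j\text{ with }i+j\ge1 .
\label{ages}
\end{equation}

\section{Stepped Leaders}
We now follow one pause and one step. Put $\omega=L^{-3/2}$. We call a time $p$ \emph{$\zeta$-fresh} if the solution is regular up to $p$, no conversion occurs in $(p-\omega,p]$, and
\[
u_{Y+1}(p)\le\zeta,\qquad |a_{Y+1}(p)-a_*|\le\zeta .
\]
At such a time the leader faces an almost uncharged corona whose age is close to $a_*$.

\begin{lemma}[Pause]\label{pause}
Either let $p=0$, $a=0$, and $\widehat T=T_0$, or let $v>v_1$, $p$ be $\zeta$-fresh, $a=a_*$, and $\widehat T=T$. Let $Y=Y(p)$, and let $q$ be the first conversion time after $p$. Then $q-p\to\widehat T$ uniformly as $\zeta,\epsilon,1/G\to0$. Moreover, there is $\kappa>0$, depending only on $g,b,v$, such that for small $\zeta,\epsilon,1/G$,
\begin{equation}
r_{Y+1}=q,\qquad E_{Y+j}(q)\le\theta_q-\kappa\quad(j\ge2),\qquad
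1-u_{Y+2}(q)\ge\theta_q+\kappa,
\label{armed}
\end{equation}
where $\theta_q=\theta(a_{Y+1}(q))$.
\end{lemma}
\begin{proof}
Take any sequence of solutions and times $p$ with $\zeta,\epsilon,1/G\to0$. Pass to a subsequence along which $\min(q-p,\widehat T+1/2)\to\bar t$. The solutions remain regular for this length of time after $p$.

For each fixed $j\ge1$, we have $a_{Y+j}(p+t)\to a+t$. This follows from eq.~(\ref{ignite}) if $p=0$, and from eq.~(\ref{ages}) otherwise. Lemma~\ref{channel} gives $u_Y\to1$. The functions $u_{Y+j}(p+t)$ have Lipschitz constant $g$, and their initial values tend to $0$. Any limit therefore solves the linear chain with the common conductance $S(a+t)$, boundary value $1$, and zero initial data. This is a linear equation with a bounded operator on bounded sequences, so its solution is unique. Thus
\begin{equation}
E_{Y+j}(p+t)-P_j\bigl(Z(a+t)-Z(a)\bigr)\to0
\label{limit}
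\end{equation}
uniformly in $t$. By eq.~(\ref{tail}), the convergence is also uniform in $j$.

Equation~(\ref{rule}) now gives $f(t;a)\le0$ on $[0,\bar t]$. Since $f$ changes sign at $\widehat T$, we have $\bar t\le\widehat T$, and hence $q-p\to\bar t$. With $\bar z=Z(a+\bar t)-Z(a)$,
\[
\sup_{j\ge2}E_{Y+j}(q)\to P_2(\bar z)<P_1(\bar z)\le\lim\theta_q .
\]
The edges beyond the tip are younger, so their thresholds are at least $\theta_q$. Only the tip can therefore be converted at $q$, and $f(\bar t;a)=0$. It follows that $\bar t=\widehat T$, unless $a=a_*$ and $\bar t=0$.

To exclude the latter case, consider $\hat h=1-u_{Y+1}+\beta s_{Y+1}=h_{Y+1}+1-u_Y$. At $p'=p-\omega+L^{-2}$, Lemma~\ref{channel} gives $\hat h\le v+L^{-2}$. On the shrinking interval $[p',q]$, we have $u_Y\to1$, $u_{Y+1}\to0$, and $s_{Y+1}\to S(a_*)$. The derivative of $\hat h$ therefore tends uniformly to the value in eq.~(\ref{slope}), which is negative. For some constant $c>0$ and large $L$,
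\[
h_{Y+1}(q)\le\hat h(q)\le v+L^{-2}-c\,(L^{-3/2}-L^{-2})<v .
\]
This contradicts the conversion at $q$.

Finally, $1-u_{Y+2}(q)\ge\theta_q+E_{Y+2}(q)$. Equation~(\ref{armed}) thus holds for any positive $\kappa$ smaller than both $P_2(\bar z)$ and $P_1(\bar z)-P_2(\bar z)$, evaluated at $\bar t=\widehat T$.
\end{proof}

Once the tip is converted, its drop is added to that of the next edge. The last inequality in eq.~(\ref{armed}) says that this sum exceeds the threshold, and an avalanche follows.

\begin{lemma}[Step]\label{step}
Suppose that the solution is regular before $q$, that $a_{Y+1}(q)\le T_0+1/2$, and that eq.~(\ref{armed}) holds with a fixed $\kappa$, where $Y=Y(q-)$. Let $p_+$ be the first time after $q$ with no conversion in $(p_+-\omega,p_+]$. Then the conversions remain in order up to $\min(p_+,r_L)$, and this time is at most $q+L^{-1/2}$. If $p_+<r_L$, then $N=Y(p_+)-Y\to\infty$ and $p_+$ is $o(1)$-fresh.
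\end{lemma}
\begin{proof}
As long as the order is kept and $t\le\min(p_+,r_L)$, we have $t-q\le L\omega=L^{-1/2}$. A site $k>Y(t)$ has touched no converted edge, so
\begin{equation}
|u_k(t)-u_k(q)|\le gL^{-1/2}.
\label{frozen}
\end{equation}
The thresholds have changed by at most $bL^{-1/2}$. By eq.~(\ref{armed}), the drop on every edge $k\ge Y(t)+2$ remains at least $\kappa/2$ below its threshold. There can thus be no first violation of the order.

Let $p_+<r_L$ and $Y'=Y+N$. Applying eq.~(\ref{rule}) to the tip at $p_+$, and using Lemma~\ref{channel} and eq.~(\ref{frozen}), we obtain
\begin{equation}
1-u_{Y'+1}(q)\le\theta(a_{Y'+1}(q))+o(1).
\label{stop}
\end{equation}
Since $N\ge1$, the left-hand side is at least $\theta_q+\kappa$. If $N$ stayed bounded along some sequence, the right-hand side would be $\theta_q+o(1)$ by eq.~(\ref{ages}). Hence $N\to\infty$.

Equations~(\ref{tail}) and (\ref{frozen}) now give $u_{Y'+1}=o(1)$ at both $q$ and $p_+$. By eq.~(\ref{stop}), $\theta(a_{Y'+1})\ge1-o(1)$, that is, $a_{Y'+1}(p_+)\le a_*+o(1)$. On the other hand, edge $Y'$ has been converted, so its age is at least $a_*$. Equation~(\ref{ages}) gives $a_{Y'+1}(p_+)\ge a_*-o(1)$.
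\end{proof}

\begin{proof}[Proof of (b) and (c) for $v_1<v<v_2$]
We may take $\eta<1/2$. Choose $\zeta<1/4$ so that Lemma~\ref{pause} holds with $|q-p-\widehat T|<\eta/2$ for all small $\epsilon$ and large $G$. The errors in Lemma~\ref{step} do not depend on $\zeta$. After a further restriction of $\epsilon$ and $G$, that lemma returns a $\zeta$-fresh time, with $N>1/\eta$ and $L^{-1/2}<\eta/2$. Starting from $p=0$, we can apply the two lemmas alternately until edge $L$ is converted. Each pause between steps lasts $\omega+q-p$. It remains to compare $N$ with $\ell$.

For fixed $x\ge0$ and $c>0$, both $\lfloor x\ell\rfloor!$ and $\ell^{x\ell}$ equal $\epsilon^{-x+o(1)}$, while $c^{\ell}=\epsilon^{o(1)}$. The last edge $Y'=Y+N$ of a step is converted at an age of at least $a_*$, so $t_{Y'}<q$. For $N\ge2$, eq.~(\ref{upper}) started at $t_{Y+1}$ gives
\[
\epsilon=u_{Y'-1}(t_{Y'})\le(gA)^{N-1}/(N-1)! .
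\]
Hence $N\le(1+o(1))\ell$.

For the lower bound, let $\widehat T>a_*$, which always holds for the first step. During $[p,q]$ we have $u_Y\ge1/2$. Fix $d>0$ and $0\le x<1$. Suppose that $\lfloor x\ell\rfloor$ edges beyond $Y$ are ignited at a time $t\in[p,q-2d]$. Equation~(\ref{lower}) gives
\[
u_{Y+\lfloor x\ell\rfloor}(t+d)\ge\epsilon^{x+o(1)}.
\]
From this site and time, we apply eq.~(\ref{ignite}) with the time increment $d/\ell$ and $m=\lceil(1-x)\ell/3\rceil$. Since $\gamma(d/\ell)\ge c\ell^{-2}$ for some $c>0$, the product in eq.~(\ref{ignite}) is at least $\epsilon^{x+2(1-x)/3+o(1)}>\epsilon$. At time $t+2d$, we may therefore replace $x$ by $x+(1-x)/3$.

We start from $x=0$ at time $p$ and repeat this $n$ times, with $2nd=(\widehat T-a_*)/2$. Then $x=1-(2/3)^n$. At time $q$, these $\lfloor x\ell\rfloor$ edges have ages of at least $(\widehat T+a_*)/2-o(1)$. They are older than the new tip, whose age is $a_*+o(1)$, so they all belong to the step. Since $n$ is arbitrary, $N\ge(1-o(1))\ell$.
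\end{proof}

\section{Leaders without Pauses and Absence of Leaders}
For $v<v_1$, the threshold of a fresh tip falls faster than its drop relaxes, and the leader cannot stop.

\begin{proof}[Proof of (d), and of (b) for $v<v_1$]
Lemmas~\ref{pause} and \ref{step} apply to the first step. If this step reaches edge $L$, we are done. Otherwise it ends at an $o(1)$-fresh time $p$, with $Y(p)\to\infty$. By eq.~(\ref{slope}), $S(a_*)<-\theta'(a_*)$. Thus, for every sufficiently small fixed $\rho>0$,
\begin{equation}
D:=Z(a_*+\rho)-Z(a_*)<\min\{\theta(a_*+\rho),\,1-\theta(a_*+\rho)\}.
\label{D}
\end{equation}
Let $t^\sharp$ be the first time after $p$ at which the order fails, the age of the tip reaches $a_*+\rho$, or edge $L$ is converted.

Let $i$ be the tip at a time $t\in[p,t^\sharp)$. Its predecessor is converted, so $a_i(t)\ge a_*-o(1)$ by eq.~(\ref{ages}). In particular, $t^\sharp$ is finite. Fix $n$ and $d\in(0,a_*)$, and put $t'=t_i+a_*-d<t$. By eq.~(\ref{ages}), edges $i-n,\dots,i$ are younger than $a_*$ at $t'$, and hence unconverted. Equation~(\ref{tail}) at $t'$ and the inequality $\dot u_i\le s_i$ give
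\[
u_i(t)\le(gA)^n/n!+gd+D .
\]
Since $n$ and $d$ are arbitrary, $u_i(t)\le D+o(1)$. All drops beyond the tip obey the same bound, so by eq.~(\ref{D}) the order cannot fail at $t^\sharp$.

Suppose that the age of the tip reaches $a_*+\rho$ at $t^\sharp$. The interval $(t^\sharp-L^{-1/2},t^\sharp)$ lies after $p$ and contains fewer than $L$ conversions, so Lemma~\ref{channel} applies at some time in it. The tip at that time has a drop of at least $1-D-o(1)$ and a threshold of at most $\theta(a_*+\rho)+o(1)$. This contradicts eqs.~(\ref{rule}) and (\ref{D}).

Therefore $t^\sharp=r_L$. For $Y(p)\le i<L$, we have $r_{i+1}\le t_{i+1}+a_*+\rho$ and $r_i\ge t_i+a_*$. Equation~(\ref{ages}) gives $r_{i+1}-r_i\le\rho+o(1)$, and we take $\rho<\eta$.
\end{proof}

The boundary value $v=v_1$ is covered by neither argument. We count it as nongeneric, so it is excluded from the theorem, including (b).

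\begin{proof}[Proof of (a)]
Let $v>v_2$. Suppose that, along a sequence with $\epsilon\to0$, a first conversion occurs at edge $i$ at time $r$. Since $v>1$, $r$ is bounded away from zero. If $r$ is bounded along a subsequence, eqs.~(\ref{upper}) and (\ref{ignite}) give eq.~(\ref{limit}) with $p=a=Y=0$, as before. Then
\[
0=E_i(r)-\theta(a_i(r))\le f(r;0)+o(1)\le v_2-v+o(1),
\]
which is impossible.

Let $r\to\infty$. All thresholds exceed $\delta=v-b>0$, so $u_{i-1}(r)\ge E_i(r)\ge\delta$. Fix $x>1$, and choose $m$ with $(gx)^m/m!\le\delta/2$. By eq.~(\ref{upper}), site $\max(i-m,0)$ has a potential of at least $\delta/2$ at time $r-x$. By eq.~(\ref{ignite}), for each fixed $n$, all edges up to $i+n$ are ignited by time $r-x+1$ when $\epsilon$ is small. Since $x$ is arbitrary, $s_{i+j}(r+t)\to g$ for each fixed $j$, locally uniformly in $t\le0$.

Along a subsequence, the drops $E_{i+j}(r+t)$ converge to a nonnegative solution of the lattice heat equation with conductance $g$. It is defined for all $t\le0$, either on the whole line or on a half-line with a reflecting end, and its sum is at most $1$. In both cases, every entry of the heat kernel after a time $x$ is at most $P(gx)$. Hence $\delta\le P(gx)$ for every $x$, which contradicts $P(gx)\to0$.
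\end{proof}

\section{Summary and Discussion}
We have proved that the circuit equations produce stepped leaders, and have determined the phase diagram for $V_{c20}>V_0$ in the limit of small $V_{c10}$ and large $\sigma_3$. In the original units, the stepped phase is
\begin{equation}
V_0+\frac{\alpha^2\sigma_2C}{\tau V_0+\alpha C}<V_{c20}<
\max_{t\ge0}\bigl\{V_0P(Z(t))+\alpha\sigma_2(1-e^{-t})\bigr\},
\label{window}
\end{equation}
and the period is $\tau T$, with $T$ given by eq.~(\ref{period}). A step ends where the corona is so young that even the full voltage cannot convert it. The corona there is uncharged and has the age $a_*$, whatever happened earlier. This is why the period is constant. Each complete step contains many edges, so the intermittency is not the trivial edge-by-edge motion of a lattice front.

The capacitance enters eq.~(\ref{f}) only through $Z\propto1/C$. Since $P$ is decreasing, the inception time and the period decrease strictly with $C$, and both boundaries in eq.~(\ref{window}) increase. A thinner dielectric thus gives more frequent steps in this model. For $g\to\infty$, eq.~(\ref{period}) yields
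\[
T\to\ln\frac{b+1-v}{b-v}\quad(1<v<b),\qquad
T=\frac12\ln\Bigl(\frac{\pi}{2}\,g\ln g\Bigr)+o(1)\quad(v=b>1).
\]

The simulations of ref.~\onlinecite{rf:6} used $V_0=0.6$, $C=0.035$, $\tau=0.1$, $\alpha=0.02$, and $\sigma_2=32$, so that $g\simeq91.4$ and $b\simeq1.067$. For these values, eq.~(\ref{window}) becomes $0.607<V_{c20}<0.654$, and eq.~(\ref{period}) gives $\tau T\simeq0.33$ at $V_{c20}=0.64$. The reported range of stepping is $0.58\le V_{c20}\le0.65$, with no leader at $0.66$. This comparison is only indicative, because those simulations have $\epsilon\simeq0.27$, $\sigma_3/\sigma_2=25$, and a small nonzero $\sigma_1$, and our proof gives no numerical values for $\epsilon_0$ and $G_0$.

Our analysis does not cover the steps seen for $V_{c20}<V_0$ at moderate leader conductance, which is the regime simulated in ref.~\onlinecite{rf:7}. It also does not address the branching patterns or their fractal dimension. In two dimensions, edges may be converted away from the leader, and controlling these detached pieces remains an open problem.

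\end{document}
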